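\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}

\begin{document}

\title{An Elementary Proof of the Third-Order Rate for Universal One-to-One Compression of Parametric Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universal one-to-one compression of a $d$-dimensional exponential family of memoryless sources is revisited. Iri and Kosut identified the optimal third-order term as $\left(\frac d2-1\right)\log n$ bits, attained by the Type Size code with quantized types. A short proof of this theorem is given, whose only analytic tools are Stirling's formula and the scalar Berry--Esseen inequality. Achievability rests on one comparison: moving a type class toward the uniform distribution doubles its size. The converse uses a finite mixture and a split of the sequence into two halves. All bounds are uniform over the parameter set. Two degenerate situations in which the original statement fails are identified, and the statement is corrected accordingly.
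\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{t} finite blocklength, a compressor pays both for the randomness of the source and for not knowing its distribution. When performance is measured by the number of bits that suffices with probability $1-\epsilon$, these costs appear in different terms of the asymptotic expansion. The first is of order $\sqrt n$ and the second is of order $\log n$.

For a known memoryless source and no prefix constraint, the third-order term is $-\frac12\log n$ \cite{kv}. Kosut and Sankar introduced the Type Size code (TS code) \cite{ks13} and proved that its third-order term $\frac{|\mathcal X|-3}{2}\log n$ is optimal for the class of all memoryless sources \cite{ks17}. Expected length is treated in \cite{bf}, and exponentially small overflow probabilities in \cite{tgk}. Iri and Kosut \cite{ik} extended the TS code to exponential families by quantizing the sufficient statistic. Their main result \cite[Theorem 2]{ik} is that the optimal number of bits is
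\begin{equation}
nH+\sigma\sqrt n\,Q^{-1}(\epsilon)+\left(\frac d2-1\right)\log n+\mathcal O(1)
\end{equation}
where $H$ is the entropy, $\sigma^2$ the varentropy, $Q$ the Gaussian tail function and $d$ the dimension of the family.

To our knowledge, the proof in \cite{ik} is the only one available. Its achievability part estimates type class sizes from both sides by a multivariate local limit theorem \cite{stone}, and counts the classes through surface areas of convex bodies. Its converse applies the regular value theorem and Laplace's method on a manifold. Both parts need a normal approximation for the maximized likelihood, which is a nonlinear statistic (cf.\ \cite{ml,ks17}).

This paper proves the theorem without these tools, and without maximum likelihood estimates. For achievability, we compare type classes with each other. An inequality between factorials shows that class sizes grow geometrically along every ray toward the uniform distribution, so few classes can have comparable sizes. For the converse, we mix finitely many sources. The log-likelihood ratio of the mixture to the true source is subadditive over the two halves of the sequence, and conditioning on one half reduces everything to sums of independent scalars.

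Several ideas are borrowed. Bounding the size of a class through its probability is from \cite{mw,ik}, and the concentration bound used for this is classical \cite{esseen}. Mixing sources that share the first two terms of the rate is from \cite{ks17,ik}, and the last step of the converse is the counting argument of \cite{kv}. Spacing parameters by $n^{-1/2}$ goes back to Rissanen \cite{rissanen}, and controlling a mixture by Hellinger affinities to Haussler and Opper \cite{ho}. Estimate (\ref{split}) below is a simple instance of a randomized concentration inequality \cite{cs}; conditioning on part of the sample is a familiar device in that subject.

The statement in \cite{ik} needs two corrections. First, if $d=1$ and the family contains the uniform distribution, the coefficient of $\log n$ is $0$ rather than $-\frac12$. Second, the quantization step cannot always be arbitrary. Every step works for lattice statistics and for non-lattice statistics, the latter being the setting of the local limit theorem used in \cite{ik}. For statistics of mixed kind, every sufficiently large step works, but a small one can fail.

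Sections \ref{sec:problem} and \ref{sec:ts} define the problem and the code. Section \ref{sec:main} states the theorem, Section \ref{sec:aux} proves the lemmas, and Section \ref{sec:proof} deduces the theorem from them. Section \ref{sec:conclusion} concludes. The appendix, which the proof does not use, gives the counterexample for small steps.

\section{Problem Statement}
\label{sec:problem}
Let $\mathcal X=\{1,\dots,m\}$, and let $\Theta\subset\mathbb R^d$ be compact with non-empty interior. The source is $i.i.d.$ with marginal
\begin{equation}
p_\theta(a)=2^{\langle\theta,\tau(a)\rangle-\psi(\theta)},\qquad a\in\mathcal X
\end{equation}
for an unknown $\theta\in\Theta$, where $\psi$ normalizes. The family is minimal, that is, the vectors $\tau(a)$ affinely span $\mathbb R^d$. Hence $\nabla^2\psi=(\ln2)\,\mathrm{Cov}_\theta(\tau(X))$ is positive definite, and $p_\theta$ is uniform only for $\theta=0$. Translating $\tau$ does not change the family, so we assume
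\begin{equation}
\label{center}
\sum_{a\in\mathcal X}\tau(a)=0.
\end{equation}
For a sequence $x^n$, put $S(x^n)=\sum_i\tau(x_i)$ and
\begin{equation*}
\imath_\theta(x^n)=-\log p_\theta(x^n)=n\psi(\theta)-\langle\theta,S(x^n)\rangle.
\end{equation*}
The mean and variance of $\imath_\theta(X)$ under $p_\theta$ are denoted by $H(p_\theta)$ and $\sigma^2(p_\theta)$.

A code is an injective map $\phi:\mathcal X^n\to\{0,1\}^*$, and $l(\cdot)$ is the length of a binary string. For fixed $\epsilon\in(0,1)$, the $\epsilon$-coding rate is
\begin{equation*}
R_n(\epsilon,\phi,p_\theta)=\min\left\{\frac kn:\ \mathbb P_\theta\big[l(\phi(X^n))\ge k\big]\le\epsilon\right\}.
\end{equation*}
We abbreviate $J(\theta)=nH(p_\theta)+\sigma(p_\theta)\sqrt n\,Q^{-1}(\epsilon)$.

We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $\|\cdot\|$ for the Euclidean norm. The letters $c$ and $C$ stand for positive constants that may change from line to line. They never depend on $n$, $\theta$, the code, or the position of the grid defined next. By compactness, $p_\theta(a)\ge c$ for all $\theta\in\Theta$ and $a\in\mathcal X$.

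\section{Type Size Code}
\label{sec:ts}
Fix $s>0$ and partition $\mathbb R^d$ by a cubic grid into cuboids of side $s$, each a translate of $(0,s]^d$. The grid may have any position, depending on $n$. For $y\in\mathbb R^d$, let $G(y)$ be the cuboid containing $y$, and define its type class and the size of this class by
\begin{equation*}
T(y)=\{x^n:S(x^n)\in G(y)\},\qquad N(y)=|T(y)|.
\end{equation*}
The quantized type class of $x^n$ is $T_{x^n}=T(S(x^n))$. This is the definition of \cite{ik}, scaled by $n$.

The TS code lists the sequences in non-decreasing order of $|T_{x^n}|$ and maps the $i$-th sequence to the $i$-th binary string, which has length $\lfloor\log i\rfloor$. Thus, if $V(M)$ is the number of sequences with $|T_{x^n}|\le M$, then
\begin{equation}
\label{length}
|T_{x^n}|\le M\quad\Longrightarrow\quad l(\phi(x^n))\le\log V(M).
\end{equation}

For $t\in\mathbb R^m$, let $At=\sum_at_a\tau(a)$. If $t$ is the vector of letter counts of $x^n$, then $S(x^n)=At$, and exactly $W(t)=n!/\prod_at_a!$ sequences have these counts. Let
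\begin{equation*}
\Gamma=\Big\{Av:\ v\in\mathbb Z^m,\ \sum\nolimits_av_a=0\Big\}
\end{equation*}
be the group generated by the differences $\tau(a)-\tau(b)$. We call $s$ \emph{admissible} if $\Gamma$ is discrete, or if $\Gamma$ meets every open axis-parallel cube of side $s$. By minimality $\Gamma$ contains a lattice of rank $d$, so all sufficiently large $s$ are admissible for every family. All $s>0$ are admissible when $\Gamma$ is discrete (the lattice case) or dense (the non-lattice case).

\section{Main Result}
\label{sec:main}
Let $\kappa=\frac d2-1$, except that $\kappa=0$ when $d=1$ and $0\in\Theta$.

\begin{Theorem}
\label{main}
For every exponential family as in Section \ref{sec:problem},
\begin{equation}
\label{maineq}
\inf_\phi\sup_{\theta\in\Theta}\left[R_n(\epsilon,\phi,p_\theta)-H(p_\theta)-\frac{\sigma(p_\theta)}{\sqrt n}Q^{-1}(\epsilon)\right]=\kappa\frac{\log n}{n}+\mathcal O\left(\frac1n\right).
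\end{equation}
The TS code with quantized types attains the right side, for every admissible $s$ and every position of the grid.
\end{Theorem}

\begin{Example}
If $d=m-1$, or if $\tau$ has rational entries, then $\Gamma$ is discrete. If $d=1$, then $\Gamma$ is discrete or dense. In all these cases the theorem holds for every $s>0$.
\end{Example}

\section{Auxiliary Results}
\label{sec:aux}
We use the Berry--Esseen inequality \cite[Sec.\ XVI.5]{feller}: if $Z_1,\dots,Z_k$ are $i.i.d.$ with mean zero, variance $\sigma^2>0$ and $\mathbb E|Z_1|^3=\rho$, then for all $z$,
\begin{equation}
\label{be}
\left|\mathbb P\Big[\sum\nolimits_iZ_i>z\sigma\sqrt k\Big]-Q(z)\right|\le\frac{3\rho}{\sigma^3\sqrt k}.
\end{equation}

\begin{Lemma}[Quantiles of Information]
\label{quantile}
For each $\beta>0$ there is a constant $C_\beta$ such that, for large $n$ and all $\theta\in\Theta$,
\begin{equation*}
\mathbb P_\theta\big[\imath_\theta(X^n)>J(\theta)+C_\beta\big]\le\epsilon,\qquad
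\mathbb P_\theta\big[\imath_\theta(X^n)>J(\theta)-C_\beta\big]\ge\epsilon+\frac{\beta}{\sqrt n}.
\end{equation*}
Moreover, on any compact subset of $\Theta\setminus\{0\}$, every interval $I$ and every $k\ge1$ satisfy
\begin{equation}
\label{interval}
\mathbb P_\theta\big[\imath_\theta(X^k)\in I\big]\le C\,\frac{1+|I|}{\sqrt k}.
\end{equation}
\end{Lemma}
\begin{proof}
For $\theta=0$ we have $\imath_\theta(X^n)=J(\theta)$, and the first two claims are trivial. Otherwise $\sigma=\sigma(p_\theta)>0$ and $|\imath_\theta(a)-H(p_\theta)|\le\sigma/\sqrt{p_\theta(a)}\le C\sigma$. So $\rho\le C\sigma^3$, and the error in (\ref{be}) is at most $C/\sqrt k$ uniformly in $\theta$. The first two claims follow because $\sigma$ is bounded and $Q^{-1}$ is Lipschitz near $\epsilon$. The last follows because $Q$ is Lipschitz and $\sigma\ge c$ on the subset.
\end{proof}

The next four lemmas serve the achievability proof.

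\begin{Lemma}[Type Class Size]
\label{size}
For all $x^n$ and all $\theta\in\Theta$, $\ |T_{x^n}|\le Cn^{-d/2}\,2^{\imath_\theta(x^n)}$.
\end{Lemma}
\begin{proof}
Within a class, $p_\theta$ varies by a bounded factor. It therefore suffices to show that $\mathbb P_\theta[S(X^n)\in G]\le Cn^{-d/2}$ for every cuboid $G$. Let $t_1,\dots,t_m$ be independent Poisson variables with means $np_\theta(a)$. Conditioned on $\sum_at_a=n$, they are distributed as the letter counts, so
\begin{equation*}
\mathbb P_\theta[S(X^n)\in G]=\frac{\mathbb P\left[At\in G,\ \sum_at_a=n\right]}{\mathbb P\left[\sum_at_a=n\right]}.
\end{equation*}
By Stirling's formula, the denominator is at least $cn^{-1/2}$, and each $t_a$ takes any given value with probability at most $Cn^{-1/2}$. Choose $d+1$ letters with affinely independent statistics and condition on the counts of all other letters. The event in the numerator then confines the $d+1$ chosen counts to a set of bounded diameter. Hence the numerator is at most $Cn^{-(d+1)/2}$.
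\end{proof}

In Lemmas \ref{round}--\ref{count}, $s$ is admissible.

\begin{Lemma}[Rounding]
\label{round}
There is a constant $B\ge1$ with the following property. If $N(y)>0$ and $w\in\mathbb R^m$ satisfies $\sum_aw_a=n$ and $\|Aw-y\|_\infty\le s$, then some $t'\in\mathbb Z^m$ satisfies $\sum_at'_a=n$, $At'\in G(y)$ and $\|t'-w\|_\infty\le B$.
\end{Lemma}
\begin{proof}
Round $w$ to an integer vector $t^0$ with the same sum and $\|t^0-w\|_\infty\le m$. The cube $G(y)-At^0$ lies in a fixed closed ball, and it meets $\Gamma$ because $N(y)>0$. One finite set $F\subset\Gamma$ meets all such cubes. Indeed, if $\Gamma$ is discrete, take its points in the ball. Otherwise the open cubes of side $s$ centered at the points of $\Gamma$ cover $\mathbb R^d$, and we take the centers of finitely many that cover the ball. Write each point of $F$ as $Av$ for a fixed integer vector $v$ with sum zero. One of these finitely many vectors gives $t'=t^0+v$ as required.
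\end{proof}

The following comparison is the main step. By (\ref{center}), the origin corresponds to the uniform distribution.

\begin{Lemma}[Growth Toward the Origin]
\label{growth}
There is a constant $K$ such that, whenever $y'=\lambda y$ with $0<\lambda<1$ and
\begin{equation*}
N(y')>0,\qquad\|y'\|^2\ge Kn,\qquad\|y\|^2\ge\|y'\|^2+Kn,
\end{equation*}
we have $N(y')\ge2N(y)$.
\end{Lemma}
\begin{proof}
We take $K$ large; the other constants do not depend on it. Since $1-\lambda\ge\frac12(1-\lambda^2)$,
\begin{equation}
\label{gap}
(1-\lambda)\|y'\|^2\ge\frac{\|y'\|^2\left(\|y\|^2-\|y'\|^2\right)}{2\|y\|^2}\ge\frac{Kn}{4}.
\end{equation}
As $N(y')>0$, we have $\|y'\|\le Cn$, so (\ref{gap}) gives $(1-\lambda)n\ge cK$. Writing $\nu=n/m$, we may thus assume that $(1-\lambda)\nu\ge4B$.

Let $t$ be a count vector occurring in $T(y)$, and put $w=\lambda t+(1-\lambda)\nu\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. By (\ref{center}), $\|Aw-y'\|_\infty=\lambda\|At-y\|_\infty\le s$. Lemma \ref{round} gives an integer vector $t'=w+\Delta$ with sum $n$, $At'\in G(y')$ and $\|\Delta\|_\infty\le B$. Its entries are at least $3B$, so it is a count vector occurring in $T(y')$. With $z=t'-\nu\mathbf 1$,
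\begin{align}
\lambda\ln\frac{W(t')}{W(t)}
&\ge\lambda\sum_a(t_a-t'_a)\ln\frac{t'_a}{\nu}\label{g1}\\
&\ge\sum_a\big((1-\lambda)|z_a|-B\big)\left|\ln\frac{t'_a}{\nu}\right|\label{g2}\\
&\ge\sum_a\left(\frac{(1-\lambda)z_a^2}{2n}-2B\right)\label{g3}\\
&\ge cK-2mB\label{g4}
\end{align}
where (\ref{g1}) uses $\sum_a(t_a-t'_a)=0$ and the inequality $k!/j!\ge j^{k-j}$ for integers $k\ge0$, $j\ge1$, and (\ref{g2}) uses $\lambda(t_a-t'_a)=(1-\lambda)z_a-\Delta_a$ and the fact that $z_a$ has the sign of the logarithm. Inequality (\ref{g3}) holds term by term. If $(1-\lambda)|z_a|\ge2B$, use $|\ln(t'_a/\nu)|\ge|z_a|/n$. Otherwise $|z_a|\le\nu/2$, so the term in (\ref{g2}) is at least $-B$, while the term in (\ref{g3}) is at most $-B$. Finally, $\|Az-y'\|_\infty\le s$ and $\|y'\|\ge\sqrt K$ give $\|z\|\ge c\|y'\|$, so (\ref{g4}) follows from (\ref{gap}).

Given $t'$, each $t_a$ lies in an interval of length $2B/\lambda$. Hence at most $(1+2B/\lambda)^m\le e^{2mB/\lambda}$ vectors $t$ lead to the same $t'$. Summing over $t$, we obtain $N(y')\ge e^{(cK-4mB)/\lambda}N(y)$, and the factor is at least $2$ for large $K$.
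\end{proof}

\begin{Lemma}[Sequences in Small Classes]
\label{count}
For all $M>0$, $V(M)\le Cn^{d-1}M$ if $d\ge2$, and $V(M)\le C\sqrt n\,M$ if $d=1$. If $d=1$ and $\delta>0$ is fixed, then $V(M)\le CM$ for large $n$ and all $M\le m^n2^{-\delta n}$.
\end{Lemma}
\begin{proof}
Let $\mathcal E=\{y:M/2<N(y)\le M\}$. The number of classes with size in $(M/2,M]$ is $\mathrm{Vol}(\mathcal E)/s^d$. It suffices to bound this volume by $Cn^{d-1}$, $C\sqrt n$ and $C$ in the three cases, and then to sum over $M,M/2,M/4,\dots$

Parametrize each ray from the origin by $u=\|y\|^2/n$. By Lemma \ref{growth}, two points of $\mathcal E$ on one ray, both with $u\ge K$, differ in $u$ by less than $K$. So every ray meets $\mathcal E$ in a set of $u$-measure at most $2K$. In polar coordinates $y=\sqrt{nu}\,\omega$, with $\omega$ on the unit sphere,
\begin{equation}
\label{polar}
\mathrm{Vol}(\mathcal E)=\frac n2\iint_{\mathcal E}\|y\|^{d-2}\,du\,d\omega.
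\end{equation}
For $d\ge2$ this is at most $Cn^{d-1}$, because $\|y\|\le Cn$ on $\mathcal E$. For $d=1$ it is at most $n\int_0^{2K}(nu)^{-1/2}du=C\sqrt n$.

For the last claim, suppose that $N(y)>0$ and $\|y\|\le\delta'n$. By minimality, $y=Aw$ for some $w$ with sum $n$ and $\|w-\frac nm\mathbf 1\|\le C\delta'n$. If $\delta'$ is small and $n$ is large, Lemma \ref{round} gives a count vector $t'$ in $T(y)$ with $t'/n$ so close to uniform that
\begin{equation*}
N(y)\ge W(t')\ge(n+1)^{-m}2^{nH(t'/n)}>m^n2^{-\delta n}\ge M.
\end{equation*}
Thus $\|y\|>\delta'n$ on $\mathcal E$, and (\ref{polar}) is bounded.
\end{proof}

For the converse, we show that adding up well-separated sources barely changes the distribution of the information.

\begin{Lemma}[Information of a Finite Mixture]
\label{mixture}
Fix a compact convex set $U\subset\Theta\setminus\{0\}$. Let $\theta_j\in U$ be indexed by a finite subset of $\mathbb Z^{d-1}$, with $\|\theta_i-\theta_j\|\ge\|i-j\|/\sqrt n$, and put $\overline p(x^k)=\sum_ip_{\theta_i}(x^k)$. Then, for all $n\ge2$, all $j$ and all $\gamma\in\mathbb R$,
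\begin{equation*}
\mathbb P_{\theta_j}\big[-\log\overline p(X^n)>\gamma\big]\ge\mathbb P_{\theta_j}\big[\imath_{\theta_j}(X^n)>\gamma\big]-\frac C{\sqrt n}.
\end{equation*}
\end{Lemma}
\begin{proof}
Fix $j$, and drop the subscript $\theta_j$ from $\mathbb P$, $\mathbb E$ and $\imath$. Let $D(x^k)=\log\big(\overline p(x^k)/p_{\theta_j}(x^k)\big)\ge0$. For $k\ge n/3$,
\begin{align}
\mathbb E D(X^k)
&\le2\log\sum_i\mathbb E\sqrt{\frac{p_{\theta_i}(X^k)}{p_{\theta_j}(X^k)}}\label{m1}\\
&=2\log\sum_i2^{k\left[\psi\left(\frac{\theta_i+\theta_j}{2}\right)-\frac{\psi(\theta_i)+\psi(\theta_j)}{2}\right]}\nonumber\\
&\le2\log\sum_{i\in\mathbb Z^{d-1}}2^{-c\|i-j\|^2}\le C\label{m2}
\end{align}
where (\ref{m1}) is from Jensen's inequality and subadditivity of the square root, and (\ref{m2}) is from strong convexity of $\psi$ on $U$ and the separation of the parameters.

Split $X^n$ into parts $X'$ and $X''$ of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Since $\overline p(X^n)\le\overline p(X')\overline p(X'')$, we have $D(X^n)\le2\max\{D(X'),D(X'')\}$. The two probabilities in the lemma differ by
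\begin{align}
\mathbb P\big[\gamma<\imath(X^n)\le\gamma+D(X^n)\big]
&\le\sum_{Z\in\{X',X''\}}\mathbb P\big[\gamma<\imath(X')+\imath(X'')\le\gamma+2D(Z)\big]\nonumber\\
&\le\sum_{Z\in\{X',X''\}}\frac{C\,\big(1+2\,\mathbb ED(Z)\big)}{\sqrt n}\label{split}
\end{align}
where (\ref{split}) follows by conditioning on $Z$ and applying (\ref{interval}) to the other part. Now use (\ref{m2}).
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}
\subsection{Achievability}
Let $\phi$ be the TS code with admissible $s$, and let $n$ be large. By Lemmas \ref{quantile} and \ref{size}, there is a constant $C$ such that, for every $\theta\in\Theta$,
\begin{equation*}
M=Cn^{-d/2}2^{J(\theta)}\quad\text{satisfies}\quad\mathbb P_\theta\big[|T_{X^n}|>M\big]\le\epsilon.
\end{equation*}
If $0\notin\Theta$, then $\max_\Theta H(p_\theta)<\log m$, so $M\le m^n2^{-\delta n}$ for a fixed $\delta>0$. In every case, Lemma \ref{count} therefore gives $V(M)\le Cn^{\kappa+d/2}M$. By (\ref{length}),
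\begin{equation*}
nR_n(\epsilon,\phi,p_\theta)\le\log V(M)+1\le J(\theta)+\kappa\log n+C
\end{equation*}
uniformly over $\Theta$.

\subsection{Converse}
We first find many separated parameters with the same value of $J$. Fix an interior point $\bar\theta\ne0$ of $\Theta$ and let $h=H(p_{\bar\theta})$. From $H(p_\theta)=\psi(\theta)-\langle\theta,\nabla\psi(\theta)\rangle$ we get, for $r>0$,
\begin{equation}
\label{radial}
\frac{d}{dr}H(p_{r\bar\theta})=-r\,\bar\theta^T\nabla^2\psi(r\bar\theta)\,\bar\theta<0.
\end{equation}
Hence, for small $\delta>0$ and then small $\delta'>0$, the cylinder
\begin{equation*}
U=\left\{r\bar\theta+v:\ |r-1|\le\delta,\ v\perp\bar\theta,\ \|v\|\le\delta'\right\}
\end{equation*}
lies in $\Theta\setminus\{0\}$, with $H>h$ on the face $r=1-\delta$ and $H<h$ on the face $r=1+\delta$. Since $J/n\to H$ uniformly, the same inequalities hold for $J/n$ when $n$ is large. Identify $\bar\theta^\perp$ isometrically with $\mathbb R^{d-1}$. For each $j\in\mathbb Z^{d-1}$ with $\|j\|\le\delta'\sqrt n$, the intermediate value theorem gives
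\begin{equation*}
\theta_j=r_j\bar\theta+\frac j{\sqrt n}\in U\quad\text{with}\quad J(\theta_j)=nh.
\end{equation*}
There are $L\ge cn^{(d-1)/2}$ such points (one, if $d=1$), and they are separated as Lemma \ref{mixture} requires. Combining that lemma with Lemma \ref{quantile} for a sufficiently large $\beta$, we find that the set
\begin{equation*}
\mathcal B=\left\{x^n:\ \overline p(x^n)<2^{-nh+C_\beta}\right\}
\end{equation*}
has probability at least $\epsilon+1/\sqrt n$ under every $\theta_j$.

Now let $\phi$ be any code, let $k=\max_jnR_n(\epsilon,\phi,p_{\theta_j})$, and let $\mathcal A=\{x^n:l(\phi(x^n))<k\}$. Then $|\mathcal A|<2^k$, and $\mathcal A$ has probability at least $1-\epsilon$ under every $\theta_j$. Therefore
\begin{equation*}
\frac L{\sqrt n}\le\sum_j\mathbb P_{\theta_j}[\mathcal A\cap\mathcal B]=\sum_{x^n\in\mathcal A\cap\mathcal B}\overline p(x^n)\le2^{k-nh+C_\beta}.
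\end{equation*}
Taking logarithms, some $\theta_j$ satisfies
\begin{equation*}
nR_n(\epsilon,\phi,p_{\theta_j})\ge J(\theta_j)+\left(\frac d2-1\right)\log n-C.
\end{equation*}

It remains to treat $d=1$ with $0\in\Theta$. Under the uniform distribution, a set of probability $1-\epsilon$ has at least $(1-\epsilon)m^n$ elements. So every code has $nR_n(\epsilon,\phi,p_0)\ge J(0)+\log(1-\epsilon)$, which is the required bound with $\kappa=0$. This completes the proof.

\section{Conclusion}
\label{sec:conclusion}
The third-order rate of universal one-to-one compression was derived from a comparison of multinomial coefficients and the scalar Berry--Esseen inequality. For $d\ge2$ the argument also gives a bound for individual sequences: by Lemmas \ref{size} and \ref{count}, the TS code with admissible $s$ satisfies
\begin{equation*}
l(\phi(x^n))\le\min_{\theta\in\Theta}\imath_\theta(x^n)+\left(\frac d2-1\right)\log n+C
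\end{equation*}
for every $x^n$. The further results of \cite{ik} on Markov sources and on point type classes were not considered here. Extending Lemma \ref{growth} to transition counts would be a natural first step toward the Markov case.

\appendix[Small Cuboids Can Fail]
We show that the condition on $s$ in Theorem \ref{main} cannot be dropped. We construct a family with $d=2$ and $0\notin\Theta$, so that $\kappa=0$, and grids with $s=1$, for which the TS code satisfies
\begin{equation}
\label{fail}
\sup_{\theta\in\Theta}\big[nR_n(\epsilon,\phi,p_\theta)-J(\theta)\big]\ge\frac1{132}\log n-C
\end{equation}
for infinitely many $n$. The cause is a large collection of equally sized classes whose cuboids are met only at a corner.

\emph{The statistic.} Let $m=23$ and
\begin{equation*}
\tau(a)=(\alpha_a,-\alpha_a)\ \ (a\le20),\qquad\tau(21)=(0,0),\qquad\tau(22)=(0,3),\qquad\tau(23)=(\sqrt2,-\sqrt2).
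\end{equation*}
The normalization (\ref{center}) is not needed here. For a multiple $Y$ of $20!$, put $n=22Y^{33}$ and $q_a=Y^{21}+1+20!\,a$ for $a\le20$. The $q_a$ are pairwise coprime, since their differences have only prime factors below $20$, and these divide no $q_a$. Call $b\in\mathbb Z^{20}$ \emph{good} if $\gcd(b_a,q_a)=1$ for all $a$, and $\langle b,\eta\rangle\ne0$ for all nonzero $\eta\in\mathbb Z^{20}$ with $\|\eta\|_\infty\le21Y$.

Any fixed open box in $(0,1)^{20}$ contains $(b_a/q_a)_a$ for some good $b$, once $Y$ is large. Indeed, by the prime number theorem, each $b_a$ can be drawn from at least $cY^{21}/\log Y$ primes that lie in the required range and do not divide $q_a$. Under independent uniform draws, each of the $\mathcal O(Y^{20})$ forbidden relations has probability $\mathcal O(Y^{-21}\log Y)$. By nesting boxes, we obtain $\alpha$ such that, for infinitely many $Y$, some good $b$ has $|\alpha_a-b_a/q_a|\le4^{-n}$ for all $a\le20$. From now on $Y$ is a large such value.

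\emph{The corner classes.} Let $\bar t=(Y^{33},\dots,Y^{33},0)$, and write count vectors as $t=\bar t+z$. Then
\begin{equation*}
Az=(\xi,\,3z_{22}-\xi),\qquad\xi=\sum_{a\le20}\alpha_az_a+\sqrt2\,z_{23}.
\end{equation*}
Place the upper right corners of the cuboids at $A\bar t+(2^{-n},2^{-n})+\mathbb Z^2$. The cuboid indexed by $(i,3k-i)\in\mathbb Z^2$ contains $At$ exactly when $z_{22}=k$ and $|\xi-i|\le2^{-n}$. A nonzero number $u+v\sqrt2$ with $u,v\in\mathbb Z$ has absolute value at least $c/(1+|v|)$, and $\prod_aq_a$ is polynomial in $n$. So the last condition is equivalent to $z_{23}=0$ and $\sum_{a\le20}b_az_a/q_a=i$. By coprimality, this class consists of the count vectors with
\begin{equation}
\label{corner}
z_{22}=k,\qquad z_{23}=0,\qquad z_a=q_a\eta_a\ \ (a\le20)\quad\text{for some }\eta\in\mathbb Z^{20}\text{ with }\langle b,\eta\rangle=i.
\end{equation}

\emph{Their sizes.} At least $cY^{19}$ integer vectors $\eta$ have $\|\eta\|_\infty\le Y$ and $\sum_a\eta_a=0$. At least $cY^{17}$ of them share one value $\varrho\le20Y^2$ of $\|\eta\|^2$. Take such an $\eta$ and an integer $|k|\le\sqrt n$. Since $b$ is good, distinct pairs $(\eta,k)$ give distinct classes. The vector $z$ determined by (\ref{corner}) has $z_{21}=-k+\mathcal O(Y)$, so
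\begin{equation*}
\|z\|=\mathcal O(n^{2/3}),\qquad\|z\|^2=Y^{42}\varrho+\mathcal O(n).
\end{equation*}
By Stirling's formula, $W(\bar t+z)$ is within a constant factor of
\begin{equation*}
M_0=W(\bar t)\,e^{-Y^9\varrho/2}\ge22^n\,n^{-C}e^{-10Y^{11}}.
\end{equation*}
Because $b$ is good, any other count vector in the same class has $|z_a|\ge20Y^{22}$ for some $a\le20$. By Hoeffding's inequality for the uniform distribution on $22$ letters, such vectors account for at most $40\cdot22^ne^{-36Y^{11}}=o(M_0)$ sequences. We have thus found $cY^{17}\sqrt n$ classes with sizes between $cM_0$ and $M=CM_0$. Hence
\begin{equation}
\label{many}
V(M)\ge c\,n\sqrt Y\,M,\qquad\log M=n\log22-o(n).
\end{equation}

\emph{The source.} Along the ray $\theta=(r,r)$, $r>0$, the entropy decreases strictly from $\log23$ to $0$. Let $\Theta$ be a small closed disc around the point of this ray with entropy $\log22$. By (\ref{many}) and continuity, some $\theta\in\Theta$ has $2^{J(\theta)}=MnY^{1/4}$. Let $\mathcal D$ be the disc of radius $\sqrt n\log n$ around $\mathbb E_\theta S(X^n)$, and let $C_1$ be the constant of Lemma \ref{quantile} for $\beta=1$. For each integer $i\ge0$, the sequences with $S\in\mathcal D$ and $\imath_\theta-J(\theta)+C_1\in(i,i+1]$ have $S$ in a strip of bounded width, so they fall in $\mathcal O(\sqrt n\log n)$ classes. Summing over $i$,
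\begin{align}
\mathbb P_\theta\big[|T_{X^n}|\le M\big]
&\le\mathbb P_\theta\big[\imath_\theta(X^n)\le J(\theta)-C_1\big]+\mathbb P_\theta\big[S(X^n)\notin\mathcal D\big]+CM2^{-J(\theta)}\sqrt n\log n\nonumber\\
&\le1-\epsilon-n^{-1/2}+o(n^{-1/2})<1-\epsilon\label{last}
\end{align}
where (\ref{last}) is from Lemma \ref{quantile}, Hoeffding's inequality and the choice of $\theta$. So some sequence with a codeword shorter than $nR_n(\epsilon,\phi,p_\theta)$ belongs to a class larger than $M$, and its position in the list exceeds $V(M)$. By (\ref{many}),
\begin{equation*}
nR_n(\epsilon,\phi,p_\theta)\ge\log V(M)\ge J(\theta)+\frac14\log Y-C,
\end{equation*}
which is (\ref{fail}).

\end{document}
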